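\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Ax}{\mathcal A}
\newcommand{\Th}{\mathcal T}
\newcommand{\fa}[1]{\langle #1\rangle}
\newcommand{\code}[1]{\ulcorner #1\urcorner}
\newcommand{\push}{\mathsf t}
\newcommand{\pop}{\mathsf s}
\newcommand{\inv}{\mathsf v}
\DeclareMathOperator{\End}{End}

\title{Truth of first-order and Hilbert space\\ operator statements via ideal membership}
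\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hofstadler, Raab, and Regensburger characterised universal truth of quantifier-free arithmetic operator statements by finitely many ideal memberships in a free algebra.
We extend this characterisation in two directions.
First, an arbitrary first-order operator statement is universally true if and only if $1$ lies in one explicit ideal, whose generators are computed in polynomial time.
Over a prime field, any further assumed identities can be appended to these generators unchanged.
Secondly, a quantifier-free statement involving adjoints is true for all bounded operators on Hilbert spaces if and only if $1$ lies in each member of an explicit sequence of ideals over the integers, which differ in a single coefficient.
No sums of squares occur in this criterion.

The second result is optimal.
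Truth on Hilbert spaces is $\Pi^0_2$-complete for quantifier-free statements, so it has no semi-decision procedure, and it is not arithmetical for $\forall\exists$-quasi-identities.
\end{abstract}

\tableofcontents

\section{Introduction}

Many facts about matrices, module homomorphisms, and bounded operators say that certain identities force other identities.
If the operators are replaced by noncommuting indeterminates, such a fact can often be proven by writing one polynomial as a combination of others.
In this work, we determine how far this method reaches when statements contain quantifiers, and when they concern operators on Hilbert spaces rather than abstract morphisms.

Gr\"obner bases in free algebras were applied to operator identities by Helton, Stankus, and Wavrik~\cite{HSW98}.
Raab, Regensburger, and Hossein Poor~\cite{RRH21} showed that ideal membership proves an implication between identities regardless of domains and codomains.
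The closest predecessor of our work is the paper~\cite{HRR} by Hofstadler, Raab, and Regensburger.
Its main theorem, recalled as Theorem~\ref{thm:HRR}, characterises \emph{universal truth}, that is, truth in all preadditive semicategories, by ideal membership.
That theorem has two restrictions.
It applies only to \emph{arithmetic} statements, which have no quantifiers and no function symbols beyond the ring operations, and even for these it may need exponentially many memberships.
Other statements are handled in~\cite{HRR} by an unbounded search through a Herbrand expansion.
Moreover, on Hilbert spaces, where most of the applications lie, the criterion is sufficient but not necessary.
It misses, for instance, that $A^*A=0$ implies $A=0$.

We address both restrictions.
Our first main result (Theorem~\ref{thm:main1}) assigns to \emph{every} operator statement $\varphi$ a finite set $G_\varphi$ of polynomials such that
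\[
  \varphi \text{ is universally true} \iff 1\in (G_\varphi).
\]
The mere existence of some computable assignment of this kind follows from the fact that the word problem is complete for recursively enumerable sets.
Our construction is direct and simulates no machine.
It also yields a uniform version over prime fields that does not follow from this general fact: one finite set serves for every set of additional assumed identities, computable or not, and the polynomials of these identities are used as they are.
Over $\Z$, such a uniform version is impossible (Proposition~\ref{prop:noZ}).

Our second main result (Theorem~\ref{thm:main2}) states that a quantifier-free statement $\varphi$, possibly involving adjoints, satisfies
\[
  \varphi \text{ is true on Hilbert spaces} \iff 1\in J_N(\varphi) \text{ for all } N\ge1.
\]
Here $J_N(\varphi)$ is an explicit finitely generated ideal in a free algebra over $\Z$, and $N$ enters only as the constant term of one generator.
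The known algebraic criteria for Hilbert space operators rest on the Positivstellensatz of Helton and McCullough~\cite{HM04}, see also~\cite{Cim09}, and involve sums of squares.
Bene Watts, Helton, and Klep~\cite{BHK} removed the sums of squares from a Nullstellensatz for binomial relations in group algebras.
We remove them for arbitrary relations that bound the operators, at the price of auxiliary indeterminates (Theorem~\ref{thm:nss}).

Ideally, the two results would merge into one ideal membership that characterises truth on Hilbert spaces for every statement.
We show that this is false in two ways.
The quantifier over $N$ cannot be avoided, since truth on Hilbert spaces is $\Pi^0_2$-complete, already for one fixed set of assumptions without adjoints (Theorem~\ref{thm:pi2}).
Furthermore, no finite number of quantifiers over integers suffices once the claim of a statement is existential (Theorem~\ref{thm:AE}).
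The $\Pi^0_2$ upper bound is a known consequence of the Positivstellensatz, see~\cite{FNT14,MSZ}.
Mehta, Slofstra, and Zhao~\cite{MSZ} conjecture $\Pi^0_2$-completeness for a different problem, positivity in tensor products of free algebras, which we do not settle.

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:informal} illustrates the main ideas on two small examples.
In Section~\ref{sec:finite}, we develop the common tool of both main results, which replaces an infinite family of relations by finitely many.
It is in the spirit of Higman's embedding theorem~\cite{Hig61} and of its analogues for algebras~\cite{Bel78,BO11}, but it is elementary and is not affected by adding further relations.
Sections~\ref{sec:universal} and~\ref{sec:hilbert} contain the main results.
In the latter, we also show that, without adjoints, it suffices to replace each ideal in~\cite{HRR} by its closure, and that Hilbert and Banach spaces then satisfy the same statements.
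Finally, Section~\ref{sec:limits} proves the two lower bounds.

\section{Preliminaries}\label{sec:prelim}

\subsection{Operator statements}

We use the many-sorted language of~\cite{HRR}.
A signature $\Sigma$ has a set of object symbols, and its \emph{sorts} are the pairs of object symbols, thought of as source and target.
For each sort, there is a zero constant, a negation, and an addition, and for each composable pair of sorts there is a composition.
These function symbols are called \emph{arithmetic}.
There may be further constants and function symbols, and the only predicate is equality~$\approx$.

An \emph{operator statement} is a first-order formula over $\Sigma$.
It is \emph{arithmetic} if it has no quantifiers and only arithmetic function symbols.
Let $\Ax$ be the set of universally quantified identities saying that each sort is an abelian group and that composition is associative and biadditive.
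The models of $\Ax$ are preadditive semicategories, and $\varphi$ is \emph{universally true} if $\Ax\models\varphi$.

We regard the free variables of a statement as constants.
We also take $\Sigma$, and hence $\Ax$, to be finite.
This does not affect universal truth, because a model can be extended to further object symbols by zero groups.
A model of $\Ax$ has \emph{characteristic $0$} if all its groups are torsion-free, and \emph{characteristic $p$} if they are all annihilated by the prime $p$.

\subsection{Noncommutative polynomials and idealisation}

Rings and their homomorphisms are unital.
We write $\fa X$ for the free monoid on $X$, and $(F)$ for the two-sided ideal generated by $F\subseteq\Z\fa X$.
A \emph{solution} of $F$ in a ring $B$ is a homomorphism $\Z\fa X\to B$ that annihilates $F$.
If $K$ is $\Z$ or a prime field, then $1\notin(F)$ \emph{over $K$}, that is, in $K\fa X$, if and only if $F$ has a solution in a nonzero $K$-algebra.
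Unless a field is mentioned, we work over $\Z$.

A term with only arithmetic function symbols is read as a polynomial: zero constants become $0$, and all other constants become indeterminates.
An identity $s\approx t$ then gives the polynomial $s-t$.
The \emph{idealisation} of an arithmetic clause
\begin{equation}\label{eq:clause}
  \bigvee_{j} s_j\not\approx t_j\ \vee\ \bigvee_k p_k\approx q_k
\end{equation}
is the assertion that some $p_k-q_k$ lies in the ideal generated by all $s_j-t_j$.
The idealisation of an arithmetic statement is the conjunction of the idealisations of the clauses of its conjunctive normal form.

\begin{theorem}[{\cite[Sec.~6.3]{HRR}}]\label{thm:HRR}
An arithmetic operator statement is universally true if and only if its idealisation is true.
\end{theorem}

Suppose that a polynomial $[\theta]$ has been chosen for each atomic formula $\theta$.
We extend this to quantifier-free formulas by
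\begin{equation}\label{eq:bracket}
  [\lnot\theta]=1-[\theta],\qquad [\theta\wedge\theta']=[\theta]\,[\theta'],
\end{equation}
after expressing $\vee$ and $\to$ through $\lnot$ and $\wedge$.
If the atoms take values in $\{0,1\}$, then $[\theta]$ is the resulting truth value of $\theta$.

When we speak of polynomial time, polynomials are given as unexpanded expressions.
This is harmless: naming each subexpression by a new indeterminate gives generators with at most three terms and degree at most two, and an isomorphic quotient ring.

\section{An informal introduction to the method}\label{sec:informal}

Consider the claim that $A^*A=0$ implies $A=0$.
Since $a\notin(a^*a)$ in $\Z\fa{a,a^*}$, idealisation does not prove it.
Suppose that $A$ were a counterexample on a Hilbert space.
After replacing $A$ by a direct sum of infinitely many copies, there are operators $L,R$ with $LAR=1$.
Since $L$ is bounded, there are also an integer $N$ and an operator $D$ with $L^*L+D^*D=N$.
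Now
\[
  1+(dar)^*(dar)=Nr^*(a^*a)r+(ar)^*(l^*l+d^*d-N)(ar)-\big((lar)^*(lar)-1\big),
\]
so the left-hand side lies in the ideal generated by our assumptions and their adjoints.
On a Hilbert space, however, every operator $1+\sum_i G_i^*G_i$ is invertible.
If we were allowed to assume this, then the ideal would contain $1$.

The difficulty is that we do not know in advance which sum of squares is needed, so that infinitely many assumptions seem necessary.
A universally quantified assumption causes the same difficulty, since it has infinitely many instances.

To see the remedy in the simplest case, suppose that we wish to impose $ab^nc=0$ for all $n\ge0$.
We introduce new indeterminates $u,\pop,\push_0,\push_1$, let $\push_0,\push_1$ commute with $a,b,c$, and impose
\[
  \pop\push_0=\pop\push_1=1,\qquad u\push_0=\push_0,\qquad u\push_1=\push_1bu,\qquad auc=0.
\]
Then $0=\pop^{n+1}(auc)\push_1^n\push_0=ab^nc$.
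Conversely, these relations impose nothing else on $a,b,c$, because $u$ can be taken to be an infinite diagonal matrix whose entries are powers of $b$.
Thus a single indeterminate can stand for infinitely many polynomials at once.

\section{Replacing infinitely many relations by finitely many}\label{sec:finite}

Throughout this section, $K$ is $\Z$ or a prime field.
If $B$ is a $K$-algebra and $\Omega$ a nonempty set, we write $B^{(\Omega)}$ for the free right $B$-module with basis $(\delta_\omega)_{\omega\in\Omega}$.
We embed $B$ into $\End_B(B^{(\Omega)})$ by letting $b$ map $\delta_\omega$ to $\delta_\omega b$.

\subsection{Register systems}

\begin{definition}
Let $Y$ and $U=\{u_1,\dots,u_k\}$ be disjoint finite sets of indeterminates.
A \emph{register system} over $Y$ with \emph{registers} $U$ is a list of tuples $\pi_0,\dots,\pi_m\in\Z\fa{Y\cup U}^k$ such that $\pi_0\in\Z\fa Y^k$.
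For $f\in\Z\fa{Y\cup U}$ and $w\in\Z\fa Y^k$, let $f(w)$ be the result of substituting $w_i$ for $u_i$.
The \emph{states} of the system are the tuples obtained from the \emph{initial state} $\pi_0$ by repeatedly applying the \emph{instructions} $w\mapsto\pi_j(w)$.
\end{definition}

Given such a system, a finite set $P\subseteq\Z\fa{Y\cup U}$, and $q\in\Z\fa{Y\cup U}$, we take new indeterminates $\pop,\inv,\push_0,\dots,\push_m$.
Let $G(P,q)$ consist of the elements of $P$, of $\inv q-1$, and of
\begin{equation}\label{eq:register}
  \pop\push_j-1,\qquad y\push_j-\push_jy,\qquad u_i\push_j-\push_j\pi_{j,i}
  \qquad(0\le j\le m,\ y\in Y,\ 1\le i\le k).
\end{equation}

\begin{lemma}\label{lem:register}
For every set $F\subseteq\Z\fa Y$, the following are equivalent:
\begin{enumerate}
\item $1\notin(F\cup G(P,q))$ over $K$.
\item $F$ has a solution in a nonzero $K$-algebra such that, for every state $w$, all $p(w)$ with $p\in P$ vanish and $q(w)$ is left invertible.
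\end{enumerate}
\end{lemma}

\begin{proof}
Assume the first condition and work in the nonzero quotient algebra.
There, every $\push_j$ commutes with $\Z\fa Y$.
We claim that for each state $w$ there is a product $\push$ of some $\push_j$ with $u_i\push=\push w_i$ for all $i$.
This relation implies $f\push=\push f(w)$ for all $f\in\Z\fa{Y\cup U}$.
For $w=\pi_0$, take $\push=\push_0$.
If $\push$ works for $w$, then $u_i\push_j\push=\push_j\pi_{j,i}\push=\push_j\push\,\pi_{j,i}(w)$, so $\push_j\push$ works for $\pi_j(w)$.
This proves the claim.
If $\push$ has $n$ factors, then $\pop^n\push=1$.
Hence $p(w)=\pop^np\push=0$ for $p\in P$, and $1=\pop^n\inv q\push=(\pop^n\inv\push)\,q(w)$.

Conversely, take a solution in $B$ as in the second condition.
Let $\Omega$ be the set of finite words over $\{0,\dots,m\}$.
Define states by $w^{\emptyset}=\pi_0$ and $w^{j\omega}=\pi_j(w^\omega)$, and choose a left inverse $b_\omega\in B$ of $q(w^\omega)$.
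We extend the solution to $\End_B(B^{(\Omega)})$ by
\[
  u_i\delta_\omega=\delta_\omega w^\omega_i,\qquad
  \inv\delta_\omega=\delta_\omega b_\omega,\qquad
  \push_j\delta_\omega=\delta_{j\omega},\qquad
  \pop\delta_{j\omega}=\delta_\omega,\qquad \pop\delta_\emptyset=0.
\]
Then $f\delta_\omega=\delta_\omega f(w^\omega)$ for all $f\in\Z\fa{Y\cup U}$.
Thus $F$, $P$, and $\inv q-1$ vanish.
So do the polynomials~\eqref{eq:register}; for the last of them, note that $u_i\push_j$ and $\push_j\pi_{j,i}$ both map $\delta_\omega$ to $\delta_{j\omega}\pi_{j,i}(w^\omega)$.
\end{proof}

\subsection{Tables}

Let $W=\fa{y_0,y_1}$.
The next lemma says that arbitrary functions on $W$ can be stored in finitely many ring elements.
The device goes back to Mal'cev~\cite{Mal52}, see also~\cite{Ber20}.

\begin{lemma}\label{lem:tables}
Let $B$ be a $K$-algebra and let $T_1,\dots,T_n\colon W\to B$ be any maps.
Then some $K$-algebra containing $B$ has elements $y_0,y_1,r,\ell_1,\dots,\ell_n$ with $\ell_iwr=T_i(w)$ for all $w\in W$ and all $i$.
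\end{lemma}

\begin{proof}
Take $\End_B(B^{(\Omega)})$ with $\Omega=\fa{y_0,y_1,r}$.
Let each letter $z\in\{y_0,y_1,r\}$ act by $z\delta_\omega=\delta_{z\omega}$.
Every element of $\Omega$ either lies in $W$ or is uniquely of the form $wr\omega$ with $w\in W$.
Put $\ell_i\delta_w=0$ and $\ell_i\delta_{wr\omega}=\delta_\omega T_i(w)$.
\end{proof}

\section{An algebraic approach to universal truth of all operator statements}\label{sec:universal}

In this section, we fix a finite signature $\Sigma$ and an arbitrary operator statement $\varphi$ over it.
Let $X$ be the set of nonzero constants of $\Sigma$.

\subsection{Translation into polynomials}

Let $\psi$ be a Skolem normal form of $\lnot\varphi$.
This is a universal sentence over a larger finite signature $\Sigma'$, and a $\Sigma$-structure satisfies $\lnot\varphi$ if and only if it can be expanded to a model of $\psi$.
Let $\Th$ consist of $\Ax$, of $\psi$, and of the universal sentences saying that $\approx$ is an equivalence relation on each sort and is compatible with each function symbol of $\Sigma'$.
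Choose $k\ge2$ at least as large as every arity and as the number of variables of every sentence in $\Th$.

We assign distinct words $\code{\cdot}\in W$ of a common length to the constants, the function symbols, and the sorts of $\Sigma'$, and to the symbol $\approx$.
The $i$th variable of a sentence in $\Th$ gets the code $u_i$, and terms are coded by
\[
  \code{f(t_1,\dots,t_n)}=\code f\,\code{t_1}\cdots\code{t_n}.
\]
By unique readability of prefix notation, a word has at most one factorisation into codes of ground terms.

Let $Y=X\cup\{y_0,y_1,r,\ell_\chi,\ell_\alpha,\ell_\lambda,\ell_\rho\}$.
For a word $w$ in $y_0,y_1,u_1,\dots,u_k$, we abbreviate $\chi(w)=\ell_\chi wr$, and likewise for $\alpha,\lambda,\rho$.
The table $\chi$ will record truth values, and $\alpha$ will record values of terms.
For sorts $\tau_1,\dots,\tau_n$, put
\[
  \gamma_{\tau_1,\dots,\tau_n}=\chi(\code{\tau_1}u_1)\cdots\chi(\code{\tau_n}u_n).
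\]
This product will express that $u_1,\dots,u_n$ are codes of ground terms of these sorts.
Finally, put $[s\approx t]=\chi(\code\approx\code s\code t)$ and extend this by~\eqref{eq:bracket}.

Let $P$ consist of the following polynomials:
\begin{itemize}
\item[(P1)] $\chi(u_1)^2-\chi(u_1)$ and $\chi(u_1)\chi(u_2)-\chi(u_2)\chi(u_1)$;
\item[(P2)] $\gamma_{\tau_1,\dots,\tau_n}\big(1-\chi(\code\tau\code fu_1\cdots u_n)\big)$ for every symbol $f\colon\tau_1\times\dots\times\tau_n\to\tau$ of $\Sigma'$, including the constants ($n=0$);
\item[(P3)] $\gamma_{\tau_1,\dots,\tau_n}(1-[\theta])$ for every sentence $\forall x_1,\dots,x_n:\theta$ in $\Th$, where $\theta$ is quantifier-free and $x_i$ has sort $\tau_i$.
\end{itemize}
Let $P^+$ consist of $P$ and the following polynomials:
\begin{itemize}
\item[(P4)] $\chi(u_1)\beta(u_2)-\beta(u_2)\chi(u_1)$ for $\beta\in\{\alpha,\lambda,\rho\}$;
\item[(P5)] $\alpha(\code x)-x$ for $x\in X$, the polynomial $\alpha(\code0)$ for every zero constant, and
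\[
  \gamma_{\tau}\big(\alpha(\code-u_1)+\alpha(u_1)\big),\qquad
  \gamma_{\tau_1,\tau_2}\big(\alpha(\code\circ u_1u_2)-\alpha(u_1)\circ\alpha(u_2)\big)
\]
for every negation on a sort $\tau$ and every addition or composition $\circ$ with arguments of sorts $\tau_1,\tau_2$;
\item[(P6)] for every sort $\tau$, with $\varepsilon=\chi(\code\approx u_1u_2)$ and $\Delta=\alpha(u_1)-\alpha(u_2)$,
\[
  \gamma_{\tau,\tau}\,\varepsilon\Delta,\qquad
  \gamma_{\tau,\tau}\big(\lambda(u_1u_2)\,\Delta\,\rho(u_1u_2)+\varepsilon-1\big).
\]
\end{itemize}
The last polynomial witnesses $\Delta\ne0$ by an equation $\lambda\Delta\rho=1$.
This two-sided form of the Rabinowitsch trick is familiar from embeddings into simple rings, see~\cite{Coh58}.

Consider the register system over $Y$ with initial state $(1,\dots,1)$ and with the $2k$ instructions that multiply one register from the left by $y_0$ or by $y_1$.
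Its set of states is $W^k$.

\begin{definition}
With respect to this register system, let $G_\varphi=G(P,1)$ and $G_\varphi^+=G(P^+,1)$.
\end{definition}

\subsection{Characterising universal truth via one ideal membership}

\begin{theorem}\label{thm:main1}
For every operator statement $\varphi$, the finite sets $G_\varphi$ and $G_\varphi^+$ can be computed from $\Sigma$ and $\varphi$ in polynomial time, and the following hold.
\begin{enumerate}
\item $\varphi$ is universally true if and only if $1\in(G_\varphi)$.
\item Let $K$ be a prime field.
Let $E$ be any set of identities between arithmetic ground terms of $\Sigma$, and let $F_E\subseteq\Z\fa X$ be the set of their polynomials.
Then $\varphi$ holds in all models of $\Ax\cup E$ that have the characteristic of $K$ if and only if $1\in(F_E\cup G_\varphi^+)$ over $K$.
\end{enumerate}
\end{theorem}

\begin{proof}
Prenexing and Skolemisation increase the length at most quadratically, and all other steps of the construction are clearly polynomial.
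The two equivalences are the combination of Lemmas~\ref{lem:model-to-ring} and~\ref{lem:ring-to-model} below.
\end{proof}

\begin{remark}
The construction uses no Herbrand enumeration, no Ackermann reduction, and no conjunctive normal form.
In the first part, the axioms $\Ax$ are encoded like any other sentence.
In the second part, the operators remain indeterminates and the assumptions $E$ remain polynomials, as in Theorem~\ref{thm:HRR}.
We make no claim about the practical cost of finding certificates.
\end{remark}

The restriction to fields in the second part is necessary.

\begin{proposition}\label{prop:noZ}
Let $\varphi=(x\approx0\vee y\approx0)$.
There are no polynomial $p$ and set of polynomials $G$ over $\Z$ such that, for all finite $E$, we have $\Ax\cup E\models\varphi$ if and only if $p\in(F_E\cup G)$.
\end{proposition}

\begin{proof}
Otherwise $p\in(G,x)$ and $p\in(G,y)$.
Then $2p\in(G,2x)$ and $3p\in(G,3y)$, so $p\in(G,2x,3y)$.
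But $x=3$ and $y=2$ in $\Z/6\Z$ satisfy $2x=3y=0$ and violate $\varphi$.
\end{proof}

It remains to prove the two lemmas.
An \emph{instance} of a polynomial $p\in P^+$ is a polynomial $p(w)$ with $w\in W^k$.

\begin{lemma}\label{lem:model-to-ring}
Let $M$ be a model of $\Ax$ and $\lnot\varphi$.
Then $1\notin(G_\varphi)$.
If, moreover, $M$ satisfies $E$ and has the characteristic of the prime field $K$, then $1\notin(F_E\cup G_\varphi^+)$ over $K$.
\end{lemma}

\begin{proof}
Expand $M$ to a model of $\Th$, and write $t^M$ for the value of a ground term $t$.
Define $\chi\colon W\to\{0,1\}$ to be $1$ exactly on the words
\begin{itemize}
\item $\code\tau\code t$, where $t$ is a ground term of sort $\tau$, and
\item $\code\approx\code s\code t$, where $s,t$ are ground terms of the same sort with $s^M=t^M$.
\end{itemize}
An instance of $\gamma_{\tau_1,\dots,\tau_n}$ equals $1$ if $w_1,\dots,w_n$ are codes of ground terms of sorts $\tau_1,\dots,\tau_n$, and equals $0$ otherwise.
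In the first case, the instance of $[\theta]$ is the truth value in $M$ of the corresponding ground instance of $\theta$.
So all instances of (P1)--(P3) vanish.
Apply Lemma~\ref{lem:tables} with $B=\Z$, taking the other tables and the elements of $X$ to be zero.
Then Lemma~\ref{lem:register} gives $1\notin(G_\varphi)$.

For the second assertion, let $M_\tau$ be the group of sort $\tau$.
Consider the $K$-algebra $B_0=K\oplus\bigoplus_\tau K\otimes_\Z M_\tau$, in which the product of two morphisms is their composition if their sorts are composable, and zero otherwise.
By the assumption on the characteristic, each $M_\tau$ embeds into $B_0$.
Let $V$ be a direct sum of $\kappa$ copies of $B_0$, where $\kappa\ge\dim B_0$ is infinite, and embed $B_0$ into $B=\End_K(V)$ by left multiplication.
Every nonzero $b\in B_0$ has rank $\kappa=\dim V$, so $b'bb''=1$ for some $b',b''\in B$.

Map $x\in X$ to $x^M\in B$ and put $\alpha(\code t)=t^M$ for ground terms $t$.
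For ground terms $s,t$ of the same sort with $s^M\neq t^M$, choose the values of $\lambda$ and $\rho$ at $\code s\code t$ such that $\lambda\,(s^M-t^M)\,\rho=1$.
This is well defined by unique readability.
Let all remaining values of $\alpha,\lambda,\rho$ be zero.
Then $F_E$ and all instances of (P4)--(P6) vanish too, and we conclude again by Lemmas~\ref{lem:tables} and~\ref{lem:register}.
\end{proof}

\begin{lemma}\label{lem:ring-to-model}
If $1\notin(G_\varphi)$, then $\Ax$ and $\lnot\varphi$ have a common model.
If $1\notin(F_E\cup G_\varphi^+)$ over a prime field $K$, then they have a common model that satisfies $E$ and has the characteristic of $K$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:register}, there is a nonzero algebra in which all instances of $P$ vanish, or, in the second case, all instances of $P^+$ and all elements of $F_E$.
Let $B$ be the subalgebra generated by the elements $\chi(w)$, $w\in W$, together with all $\alpha(w),\lambda(w),\rho(w)$ in the second case.
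By (P1) and (P4), each $\chi(w)$ is a central idempotent of $B$.
We replace $B$ by its quotient by a maximal two-sided ideal.
Then $B$ is simple, so $\chi(w)\in\{0,1\}$ for all $w\in W$.

By (P2) and induction, $\chi(\code\tau\code t)=1$ for every ground term $t$ of sort $\tau$.
For ground terms of the same sort, write $s\sim t$ if $\chi(\code\approx\code s\code t)=1$.
By (P3), every ground instance of a sentence in $\Th$ is true when $\approx$ is read as $\sim$.
In particular, $\sim$ is a congruence.
The ground terms modulo $\sim$ form a $\Sigma'$-structure $M$, whose sorts are nonempty because of the zero constants.
Every element of $M$ is the value of a ground term, so $M$ satisfies the universal sentences $\Ax$ and $\psi$.
Hence it satisfies $\lnot\varphi$.

In the second case, (P6) shows that $s\sim t$ if and only if $\alpha(\code s)=\alpha(\code t)$.
Together with (P5), this shows that $\alpha$ induces an injective additive map from each $M_\tau$ to the $K$-algebra $B$.
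So $M$ has the characteristic of $K$.
By (P5) again, for an arithmetic ground term $t$ of $\Sigma$, the element $\alpha(\code t)$ is the value of the polynomial $t\in\Z\fa X$.
Since $F_E$ vanishes, $M$ satisfies $E$.
\end{proof}

\section{An algebraic approach to truth on Hilbert spaces}\label{sec:hilbert}

A \emph{$*$-statement} is an operator statement whose only non-arithmetic function symbols are adjoint symbols $^*$, which interchange source and target.
It is \emph{true on Hilbert spaces} if it holds whenever the object symbols denote complex Hilbert spaces, the sorts consist of all bounded operators between them, and $^*$ denotes the adjoint.
For arithmetic statements, \emph{truth on Banach spaces} is defined in the same way.

If a quantifier-free statement fails for some spaces and operators, then it also fails with all object symbols denoting the same nonzero space.
Indeed, form the direct sum of the given spaces and one further nonzero space, and extend each operator by zero.
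This extension is injective on each sort and respects all operations.
We may therefore ignore sorts for such statements.

\subsection{A Nullstellensatz without sums of squares}

Let $X$ be a finite set of indeterminates with a fixed-point-free involution $x\mapsto x^*$, extended to an anti-automorphism of $\Z\fa X$.
A \emph{$*$-solution} of $F\subseteq\Z\fa X$ is a solution by bounded operators on a nonzero Hilbert space in which $x^*$ is the adjoint of $x$ for all $x\in X$.
Put
\[
  h_X=\sum_{x\in X}x^*x .
\]

Consider the register system over $X$ with five registers $(m,m',g,g',\sigma)$, initial state $(1,1,0,0,1)$, and the following instructions, each of which leaves the other registers unchanged:
\begin{align*}
  (m,m')&\mapsto(xm,\ m'x^*) &&\text{for each }x\in X,\\
  (m,m',g,g')&\mapsto(1,\ 1,\ g\pm m,\ g'\pm m') &&\text{for each of the two signs},\\
  (g,g',\sigma)&\mapsto(0,\ 0,\ \sigma+g'g).
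\end{align*}
In every state, $m'=m^*$ and $g'=g^*$.
The first two kinds of instruction build an arbitrary polynomial in the register $g$, one monomial at a time.
Hence the values of $\sigma$ in the states are exactly the polynomials
\begin{equation}\label{eq:sos}
  1+\sum_{i=1}^n g_i^*g_i\qquad(n\ge0,\ g_i\in\Z\fa X).
\end{equation}
Let $G_X=G(\emptyset,\sigma)$.
This set consists of $(|X|+4)(|X|+6)+1$ polynomials of degree at most $3$, and it involves $|X|+11$ auxiliary indeterminates.

\begin{theorem}\label{thm:nss}
Let $F\subseteq\Z\fa X$ be any set that is closed under $^*$, and let $N\ge1$ be an integer.
Then $F\cup\{h_X-N\}$ has a $*$-solution if and only if
\[
  1\notin\big(F\cup\{h_X-N\}\cup G_X\big).
\]
\end{theorem}

\begin{proof}
In a $*$-solution, all polynomials~\eqref{eq:sos} become invertible operators, so $1$ is not in the ideal by Lemma~\ref{lem:register}.
Conversely, if $1$ is not in the ideal, then the same lemma gives a solution of $F\cup\{h_X-N\}$ in a nonzero ring in which all polynomials~\eqref{eq:sos} are left invertible.
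So none of them lies in $(F\cup\{h_X-N\})$, and Lemma~\ref{lem:HM} below applies.
\end{proof}

The following lemma is a form of the archimedean Positivstellensatz~\cite{HM04,Cim09}.
We include the standard argument because we need integer coefficients.

\begin{lemma}\label{lem:HM}
Let $J\subseteq\Z\fa X$ be an ideal that is closed under $^*$, contains $h_X-N$, and contains no polynomial of the form~\eqref{eq:sos}.
Then $J$ has a $*$-solution.
\end{lemma}

\begin{proof}
Let $A=\Q\fa X/\Q J$, let $A_h=\{a\in A\mid a^*=a\}$, and let $C\subseteq A_h$ be the set of finite sums of elements $a^*a$.
Positive rationals are sums of rational squares, so $C$ is a convex cone over $\Q$.
If $-1\in C$, then clearing denominators gives $D^2+\sum_ig_i^*g_i\in J$ with an integer $D\ge1$ and $g_i\in\Z\fa X$.
This polynomial has the form~\eqref{eq:sos}.
Hence $-1\notin C$.

We have $N-x^*x\in C$ for $x\in X$.
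By induction, $N^{|w|}-w^*w\in C$ for every word $w$, since
\[
  N^{|w|+1}-(xw)^*(xw)=w^*(N-x^*x)w+N(N^{|w|}-w^*w).
\]
Adding $(1\pm w)^*(1\pm w)$ gives $N^{|w|}+1\pm(w+w^*)\in C$.
The elements $w+w^*$ span $A_h$, so for each $a\in A_h$ there is $c\in\Q$ with $c\pm a\in C$.
Since $-1\notin C$, it follows that $\nu(a)=\inf\{c\in\Q\mid c-a\in C\}$ is finite.
The function $\nu$ is sublinear over $\Q$.
The Hahn--Banach theorem, whose proof works over $\Q$, gives a $\Q$-linear map $\omega\colon A_h\to\R$ with $\omega\le\nu$.
Then $\omega(1)=1$ and $\omega\ge0$ on $C$.

The form $\langle a,b\rangle=\frac12\omega(b^*a+a^*b)$ on $A$ is symmetric and positive semidefinite.
For $x\in X$, it satisfies $\langle xa,b\rangle=\langle a,x^*b\rangle$ and $\langle xa,xa\rangle\le N\langle a,a\rangle$.
The separated completion of $A$ is therefore a real Hilbert space, nonzero because $\langle1,1\rangle=1$, on which $X$ acts by bounded left multiplications.
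Its complexification is a $*$-solution of $J$.
\end{proof}

\subsection{Characterising truth on Hilbert spaces via ideal membership}

Let $\varphi$ be a quantifier-free $*$-statement.
Take an indeterminate for each nonzero constant of $\varphi$, three indeterminates $a_\theta,b_\theta,c_\theta$ for each atomic formula $\theta$ in $\varphi$, and one more indeterminate $d$.
Let $X$ consist of all these and their formal adjoints.
Each atom $\theta=(s\approx t)$ gives a polynomial $f_\theta=s-t\in\Z\fa X$.
Put $[\theta]=c_\theta$ and define $[\varphi]$ by~\eqref{eq:bracket}.
Let $F_\varphi$ consist of $[\varphi]$, of
\[
  c_\theta-c_\theta^*,\qquad c_\theta^2-c_\theta,\qquad c_\theta x-xc_\theta,\qquad
  c_\theta f_\theta,\qquad a_\theta f_\theta b_\theta+c_\theta-1
\]
for all atoms $\theta$ and all $x\in X$, and of the adjoints of these polynomials.

\begin{definition}
For $N\ge1$, let $J_N(\varphi)=\big(F_\varphi\cup\{h_X-N\}\cup G_X\big)$.
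\end{definition}

The generators of $J_N(\varphi)$ can be computed in polynomial time.

\begin{theorem}\label{thm:main2}
A quantifier-free $*$-statement $\varphi$ is true on Hilbert spaces if and only if $1\in J_N(\varphi)$ for all integers $N\ge1$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:nss}, we have to show that $\varphi$ fails for some operators if and only if $F_\varphi\cup\{h_X-N\}$ has a $*$-solution for some $N$.

In such a solution, the $c_\theta$ are orthogonal projections that commute with all of $X$.
Restricting to a nonzero joint eigenspace, we may assume that each $c_\theta$ is $0$ or $1$.
If $c_\theta=1$, then $f_\theta=0$.
If $c_\theta=0$, then $a_\theta f_\theta b_\theta=1$, so $f_\theta\ne0$.
Thus $c_\theta$ is the truth value of $\theta$, and $[\varphi]=0$ says that $\varphi$ fails.

Conversely, let $\varphi$ fail for operators on a nonzero Hilbert space $H$.
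Choose an infinite-dimensional Hilbert space $L$ with $\dim L\ge\dim H$, and a unitary $U\colon H\otimes L\to L$.
We replace each operator $T$ by $T\otimes1$, and let $c_\theta\in\{0,1\}$ be the truth value of $\theta$.
If $\theta$ is true, put $a_\theta=b_\theta=0$.
Otherwise, choose $\xi,\eta\in H$ with $\langle f_\theta\xi,\eta\rangle=1$, and define bounded operators on $H\otimes L$ by
\[
  b_\theta\zeta=\xi\otimes U\zeta,\qquad
  a_\theta(\xi'\otimes\zeta')=\langle\xi',\eta\rangle\,U^*\zeta' .
\]
Then $a_\theta(f_\theta\otimes1)b_\theta=1$.
Finally, let $S$ be the sum of the operators $x^*x$ over $x\in X\setminus\{d,d^*\}$.
Choose an integer $N\ge\max(1,\|S\|)$ and put $d=d^*=((N-S)/2)^{1/2}$.
Then $h_X=N$, and all of $F_\varphi$ vanishes.
\end{proof}

\begin{example}
Fuglede's theorem~\cite{Fug50} is the statement
\[
  (a^*a\approx aa^*\wedge ab\approx ba)\to a^*b\approx ba^* .
\]
The polynomial $a^*b-ba^*$ does not lie in the ideal generated by the assumptions and their adjoints.
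Indeed, these are homogeneous of degree $2$, and none of them contains the monomial $a^*b$.
By Theorem~\ref{thm:main2}, there is nevertheless, for each $N$, a representation of $1$ in terms of the generators of $J_N(\varphi)$.
\end{example}

\subsection{Statements without adjoints}

For arithmetic statements, auxiliary indeterminates can be avoided altogether if we allow approximation.
For $r\ge1$, put $\|\sum_wc_ww\|_r=\sum_w|c_w|r^{|w|}$.
These are the norms that define Taylor's algebra of free entire functions~\cite{Tay72,Pir15}.

\begin{definition}
The \emph{closure} of an ideal $J\subseteq\Z\fa X$ is the set of all $p\in\Z\fa X$ such that $\inf_{g\in\Q J}\|p-g\|_r=0$ for every $r\ge1$.
The \emph{closed idealisation} of an arithmetic statement is obtained from its idealisation by replacing each ideal by its closure.
\end{definition}

The following result will be needed in Section~\ref{sec:limits}.
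Its proof uses a weighted shift model in the manner of Rota~\cite{Rot60}, and the equivalence of the first two conditions may well be known to specialists.

\begin{theorem}\label{thm:banach}
For an arithmetic operator statement $\varphi$, the following are equivalent:
\begin{enumerate}
\item $\varphi$ is true on Banach spaces.
\item $\varphi$ is true on Hilbert spaces.
\item The closed idealisation of $\varphi$ is true.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that $\varphi$ is a clause~\eqref{eq:clause}.
Let $J\subseteq\Z\fa X$ be generated by the $s_j-t_j$.
The first condition trivially implies the second.
If a tuple $T$ of operators of norm at most $r$ annihilates $J$, then $\|p(T)\|\le\|p-g\|_r$ for all $g\in\Q J$.
So the third condition implies the first.

Now suppose that the third condition fails.
It suffices to find, for each $p$ outside the closure of $J$, Hilbert space operators that annihilate $J$ but not $p$.
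The direct sum of these, over all $p=p_k-q_k$, violates $\varphi$.

Choose $r$ such that $p$ has positive $\|\cdot\|_r$-distance from $\Q J$.
By taking real parts and approximating coefficients, we see that $p$ has the same distance from $\mathbb CJ$.
Let $R=2r(|X|+1)$, and let $H$ be the Hilbert space in which the words $w\in\fa X$ form an orthogonal basis with $\|w\|_H=R^{|w|}$.
Since $\sum_w(r/R)^{2|w|}\le4$, the Cauchy--Schwarz inequality gives $\|g\|_r\le2\|g\|_H$ for all polynomials $g$.
Hence $p$ does not lie in the closure $I$ of $\mathbb CJ$ in $H$.
Left multiplication by $x\in X$ has norm $R$ and preserves $I$, so it induces a bounded operator on the Hilbert space $H/I$.
There, each $f\in J$ acts as zero, because $fw\in I$ for all words $w$.
On the other hand, $p$ maps the class of $1$ to the nonzero class of $p$.
\end{proof}

\section{Limits of ideal membership on Hilbert spaces}\label{sec:limits}

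In this section, we show that neither the quantifier over $N$ nor the restriction to quantifier-free statements can be removed from Theorem~\ref{thm:main2}.
For the arithmetical hierarchy, we refer to~\cite{Soa87}.

The language has no symbol for the identity operator, but we may use one in the assumptions and claims below.
To this end, we add a variable $e$, assume $ez\approx z$ and $ze\approx z$ for $z=e$ and for all variables $z$ in the assumptions, and write $1$ for $e$.
If adjoints are present, we also assume $e^*\approx e$.
Then $e$ is idempotent, and the operators in the assumptions act on its range and vanish on its kernel.

\subsection{Quantifier-free statements}

\begin{theorem}\label{thm:pi2}
The set of quantifier-free $*$-statements that are true on Hilbert spaces is $\Pi^0_2$-complete.
Moreover, there is a fixed conjunction $E$ of arithmetic identities, with one object symbol, such that the set of arithmetic identities $p\approx0$ for which $E\to p\approx0$ is true on Hilbert spaces is $\Pi^0_2$-complete.
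\end{theorem}

\begin{proof}
Both sets are $\Pi^0_2$ by Theorem~\ref{thm:main2}, since ideal membership is semi-decidable.

For the lower bound, number the Turing machines from $1$.
The set of all $m$ such that machine $m$ halts on every input $n\ge0$ is $\Pi^0_2$-complete.
We use the following theorem of Post~\cite{Pos47}, see also~\cite[Ch.~12]{Rot95}.
For every recursively enumerable set $L$ of nonempty words over a finite alphabet, there are a finitely presented monoid $M$, whose generating set $Z$ contains that alphabet, and words $h_1,h_2,q$ such that, for nonempty words $w$ over the alphabet, $h_1wh_2=q$ holds in $M$ if and only if $w\in L$.
We apply this to
\[
  L=\{b^ma^n\mid \text{machine $m$ halts on input $n$}\}.
\]
Let $E$ consist of the defining relations of $M$ and, with new variables $t,u,v,c,d$, of
\[
  tz=zt\ \ (z\in Z),\qquad uv=1,\qquad vtu=2t,\qquad (1-ta)c=1,\qquad (1-t)d=1.
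\]
Let $p_m=h_1b^mch_2-qd$.
We claim that $E\to p_m\approx0$ is true on Hilbert spaces if and only if machine $m$ halts on every input.

For bounded operators satisfying $E$, we have $2^nt^n=(vtu)^n=vt^nu$, so that $2^n\|t^n\|\le\|u\|\,\|v\|\,\|t^n\|$.
Hence $t^N=0$ for some $N$.
It follows that $c=\sum_{n<N}t^na^n$ and $d=\sum_{n<N}t^n$, and therefore
\begin{equation}\label{eq:pm}
  p_m=\sum_{n<N}t^n\,(h_1b^ma^nh_2-q).
\end{equation}
If machine $m$ always halts, then every summand vanishes.

Suppose instead that machine $m$ does not halt on input $n$, and let $N=n+1$.
Consider the Banach algebra of $N\times N$ matrices over the convolution algebra $\ell^1(M)$, with rows and columns indexed from $0$.
Let $z\in Z$ be the corresponding scalar matrix, let $t$ have ones on the subdiagonal and zeros elsewhere, and put $v=\operatorname{diag}(1,2,\dots,2^{n})$ and $u=v^{-1}$.
Define $c$ and $d$ by the sums above.
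Then $E$ holds.
By~\eqref{eq:pm}, the $(n,0)$ entry of $p_m$ is $h_1b^ma^nh_2-q$, a difference of two distinct elements of $M$.
So $p_m\ne0$.
A unital Banach algebra acts faithfully on itself, so the statement is not true on Banach spaces.
By Theorem~\ref{thm:banach}, it is not true on Hilbert spaces.
\end{proof}

\begin{remark}
A $\Pi^0_2$-complete set is not recursively enumerable.
Consequently, every sound proof system with mechanically checkable proofs misses some true implication between identities of Hilbert space operators.
In particular, no computable choice of auxiliary variables and assumptions makes finitely many ideal memberships a complete criterion.
\end{remark}

\subsection{\texorpdfstring{$\forall\exists$}{AE}-quasi-identities}

Following~\cite[Sec.~7.1]{HRR}, but allowing adjoints, we consider sentences of the form
\begin{equation}\label{eq:AE}
  \forall\mathbf x\,\exists\mathbf y:\ \bigwedge_i s_i(\mathbf x)\approx t_i(\mathbf x)\ \to\ p(\mathbf x,\mathbf y)\approx0 .
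\end{equation}
Their universal truth is a single ideal membership by Theorem~\ref{thm:main1}.
On Hilbert spaces, the situation is very different.

\begin{theorem}\label{thm:AE}
The set of $*$-statements of the form~\eqref{eq:AE} that are true on Hilbert spaces is $\Sigma^1_1$-hard.
In particular, it cannot be described by computably given ideal memberships and finitely many quantifiers over integers.
\end{theorem}

\begin{proof}
We use the following theorem of Harel~\cite{Har85}.
Given tiles $1,\dots,m$ and relations specifying which tile may follow which in each of the two coordinate directions, it is $\Sigma^1_1$-complete to decide whether $\N^2$ has a tiling in which tile $1$ occupies infinitely many cells $(i,0)$.
We call such a tiling \emph{recurrent}.

Our assumptions concern $s_1,s_2,d_1,d_2$ and the unit $e$.
With $q_\nu=1-s_\nu s_\nu^*$ for $\nu=1,2$, they are
\[
  s_\nu^*s_\nu=1,\qquad s_1s_2=s_2s_1,\qquad s_1^*s_2=s_2s_1^*,\qquad 2d_\nu=2q_\nu+s_\nu d_\nu s_\nu^* .
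\]
By the contraction principle, the last equation says that $d_\nu=\sum_{n\ge0}2^{-n}s_\nu^nq_\nu(s_\nu^*)^n$.
The claim is that there exist $p_1,\dots,p_m,w,k$ such that, with $q=q_1q_2$, $p=\sum_ap_a$, and $r=q_2p_1$,
\begin{gather}
  p_a^*=p_a=p_a^2,\qquad p_ap_b=0\ \ (a\ne b),\qquad p_ad_\nu=d_\nu p_a,\label{eq:t1}\\
  pq=q,\qquad s_\nu^*ps_\nu=p,\label{eq:t2}\\
  p_as_\nu^*p_bs_\nu=0\quad\text{if $b$ may not follow $a$ in direction $\nu$},\label{eq:t3}\\
  rw=w,\qquad rk=k,\qquad w^*w=r,\qquad k^*k=q,\qquad w^*k=0.\label{eq:t4}
\end{gather}
On a Hilbert space, equations $g_j=0$ are jointly equivalent to $\sum_jg_j^*g_j=0$.
So this is a sentence of the form~\eqref{eq:AE}.
We show that it is true on Hilbert spaces if and only if a recurrent tiling exists.

Suppose that a recurrent tiling exists, and let operators satisfying the assumptions be given.
Let $L$ be the range of the projection $q$.
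The operators $s_1^*$ and $s_2^*$ vanish on $L$.
By the commutation relations, the subspaces $L_{ij}=s_1^is_2^jL$ are mutually orthogonal, and their closed sum reduces $s_1$ and $s_2$.
On this sum, $s_1$ and $s_2$ act as the two coordinate shifts of $\ell^2(\N^2)\otimes L$.
Hence the sum also reduces $d_1$ and $d_2$, which act on $L_{ij}$ as $2^{-i}$ and $2^{-j}$.
Let $p_a$ be the orthogonal projection onto the sum of those $L_{ij}$ for which cell $(i,j)$ carries tile $a$.
Then \eqref{eq:t1}--\eqref{eq:t3} hold.
The range of $r$ is an orthogonal sum of infinitely many copies of $L$.
Let $w$ be the partial isometry that moves each copy to the next, and let $k$ be the partial isometry that maps $L$ onto the first copy.
Then \eqref{eq:t4} holds.

Conversely, suppose that the sentence is true, and apply it to the coordinate shifts on $\ell^2(\N^2)$.
The joint eigenspaces of $d_1$ and $d_2$ are the lines spanned by the standard basis vectors.
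By~\eqref{eq:t1}, the $p_a$ are therefore the projections belonging to pairwise disjoint sets of cells.
By~\eqref{eq:t2}, these sets cover $\N^2$, and by~\eqref{eq:t3}, they form a tiling.
By~\eqref{eq:t4}, $w$ maps the range of $r$ isometrically into itself, and its image is orthogonal to the nonzero range of $k$, which also lies in the range of $r$.
So $r$ has infinite rank, which means that the tiling is recurrent.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BO11} Yu.~Bahturin and A.~Olshanskii. Filtrations and distortion in infinite-dimensional algebras. \emph{J. Algebra} 327 (2011), 251--291.

\bibitem{Bel78} V.~Ya. Belyaev. Subrings of finitely presented associative rings. \emph{Algebra i Logika} 17 (1978), 627--638.

\bibitem{BHK} A.~Bene Watts, J.~W. Helton, and I.~Klep. Noncommutative Nullstellens\"atze and perfect games. arXiv:2111.14928.

\bibitem{Ber20} G.~M. Bergman. Some embedding results for associative algebras. arXiv:2011.01448.

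\bibitem{Cim09} J.~Cimpri\v{c}. A representation theorem for archimedean quadratic modules on $*$-rings. \emph{Canad. Math. Bull.} 52 (2009), 39--52.

\bibitem{Coh58} P.~M. Cohn. On a class of simple rings. \emph{Mathematika} 5 (1958), 103--117.

\bibitem{FNT14} T.~Fritz, T.~Netzer, and A.~Thom. Can you compute the operator norm? \emph{Proc. Amer. Math. Soc.} 142 (2014), 4265--4276.

\bibitem{Fug50} B.~Fuglede. A commutativity theorem for normal operators. \emph{Proc. Nat. Acad. Sci. USA} 36 (1950), 35--40.

\bibitem{Har85} D.~Harel. Recurring dominoes: making the highly undecidable highly understandable. \emph{Ann. Discrete Math.} 24 (1985), 51--72.

\bibitem{HM04} J.~W. Helton and S.~McCullough. A Positivstellensatz for non-commutative polynomials. \emph{Trans. Amer. Math. Soc.} 356 (2004), 3721--3737.

\bibitem{HSW98} J.~W. Helton, M.~Stankus, and J.~J. Wavrik. Computer simplification of formulas in linear systems theory. \emph{IEEE Trans. Automat. Control} 43 (1998), 302--314.

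\bibitem{Hig61} G.~Higman. Subgroups of finitely presented groups. \emph{Proc. Roy. Soc. London Ser. A} 262 (1961), 455--475.

\bibitem{HRR} C.~Hofstadler, C.~G. Raab, and G.~Regensburger. Universal truth of operator statements via ideal membership. arXiv:2212.11662.

\bibitem{Mal52} A.~I. Mal'cev. On a representation of nonassociative rings. \emph{Uspekhi Mat. Nauk} 7 (1952), 181--185.

\bibitem{MSZ} A.~Mehta, W.~Slofstra, and Y.~Zhao. Positivity is undecidable in tensor products of free algebras. arXiv:2312.05617.

\bibitem{Pir15} A.~Yu. Pirkovskii. Holomorphically finitely generated algebras. arXiv:1304.1991.

\bibitem{Pos47} E.~L. Post. Recursive unsolvability of a problem of Thue. \emph{J. Symbolic Logic} 12 (1947), 1--11.

\bibitem{RRH21} C.~G. Raab, G.~Regensburger, and J.~Hossein Poor. Formal proofs of operator identities by a single formal computation. \emph{J. Pure Appl. Algebra} 225 (2021), 106564.

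\bibitem{Rot60} G.-C. Rota. On models for linear operators. \emph{Comm. Pure Appl. Math.} 13 (1960), 469--472.

\bibitem{Rot95} J.~J. Rotman. \emph{An Introduction to the Theory of Groups}, 4th edition. Springer, 1995.

\bibitem{Soa87} R.~I. Soare. \emph{Recursively Enumerable Sets and Degrees}. Springer, 1987.

\bibitem{Tay72} J.~L. Taylor. A general framework for a multi-operator functional calculus. \emph{Adv. Math.} 9 (1972), 183--252.

\end{thebibliography}

\end{document}
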